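\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\fpt}{\operatorname{fpt}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Yt}{\widetilde Y}
\newcommand{\Vst}{V^{\rm st}}

\begin{document}

\title[$F$-pure thresholds of Schubert varieties]{The $F$-pure threshold at a point of a Grassmannian Schubert variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $F$-pure threshold of the maximal ideal at every point of every Schubert variety in a Grassmannian. It is the codimension of a fibre of a suitable resolution, and we express it as the minimum of an explicit quadratic function on an explicit finite set. In particular, it is an integer which does not depend on the characteristic. The result covers all one-sided mixed ladder determinantal rings and all rings cogenerated by a minor of a generic matrix.
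\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be the coordinate ring of a Frobenius split affine variety over an algebraically closed field of characteristic $p>0$, and let $\m$ be a maximal ideal. For $e\geq 1$ put
\begin{equation}\label{nu}
\nu_e=\max\{\,j:\ \varphi(\m^j)\not\subset\m\ \text{ for some }\varphi\in\Hom_R(F^e_*R,R)\,\}.
\end{equation}
The limit $\fpt(\m)=\lim_e \nu_e/p^e$ is the $F$-pure threshold of Takagi and Watanabe \cite{TW}. It is the counterpart of the log canonical threshold in characteristic $p$, and it equals the dimension at a smooth point. In general it varies with $p$ and is hard to compute. We are concerned with the problem of finding its value at the points of a Schubert variety in a Grassmannian. Locally these varieties are one-sided ladder determinantal varieties. A classical special case is given by the rings cogenerated by a minor of a generic matrix \cite{BV}.

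When $R$ is standard graded and Gorenstein, $\fpt(\m)$ is minus the $a$-invariant, by De Stefani and N\'u\~nez-Betancourt \cite{DN} and Singh, Takagi and Varbaro \cite{STV}. The latter paper also treats the generic determinantal rings, Gorenstein or not. Hibi rings were handled by Chiba and Matsuda \cite{CM}. Fong \cite{Fong} treated the vertex of the affine cone over a Schubert variety, which is a different singularity from those of the variety itself. For cogenerated rings the recent paper \cite{Bounds} obtains bounds by means of the anticanonical ideal.

In the present paper we find the exact value at all points of all Grassmannian Schubert varieties, in every characteristic. We use a resolution which has no exceptional divisors and whose anticanonical bundle is relatively semiample. The threshold is the codimension of its fibre over the given point (Theorem \ref{thm1}), and this codimension is computed in Theorem \ref{thm2}. For example, take the $2n\times 2n$ matrices whose first $n$ columns and whose last $n$ rows both have rank at most $r<n$. The threshold at the origin is then $n^2+2nr-\lfloor r^2/4\rfloor$. The symmetric and Pfaffian analogues are not treated here.

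The main step is to construct one Frobenius splitting of the resolution which vanishes with high multiplicity along all components of the fibre at once. Vanishing with maximal multiplicity was introduced by Lakshmibai, Mehta and Parameswaran \cite{LMP}. It is achieved through products of minors in \cite{LMP,LT,Thomsen}, and the product we use on a single matrix is that of Knutson \cite{Knutson}. We write the ladder variety as a quotient of a product of matrix spaces, as in Kalman's realization theory of linear systems, and show that the product splitting descends. The reason for this is the rule $x_i(t)x_i(t')=x_i(t+t')$, familiar from Lusztig's parametrizations \cite{Lusztig}. The resolution is modelled on those of Zelevinsky \cite{Zel}, whose canonical classes were studied by Perrin \cite{Perrin}. An equality of the type ``threshold equals codimension'' was found in characteristic zero, for products of matrices, by Lehalleur and Rim\'anyi \cite{LR}.

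\section{Notation}

We work over an algebraically closed field $k$ of characteristic $p>0$. Varieties are reduced and irreducible.

\subsection{Ladder varieties}\label{ladder}

Fix $\ell\geq0$ and nonnegative integers
$$m_0,\dots,m_\ell,\qquad n_0,\dots,n_\ell,\qquad r_1,\dots,r_\ell .$$
Put $r_0=r_{\ell+1}=0$, $m=\sum m_i$ and $n=\sum n_i$. We divide an $m\times n$ matrix $X$ into blocks $X_{ba}$ of size $m_b\times n_a$, for $0\leq a,b\leq\ell$. Let $H_i=(X_{ba})_{a<i\leq b}$; this is a submatrix in the lower left corner. The associated \emph{ladder variety} is
$$Y=\{X:\ \rk H_i\leq r_i\ \text{ for } 1\leq i\leq \ell\}.$$
From now on $R=k[Y]$, and $\m$ is the ideal of the origin. We leave aside the trivial case where $Y$ is a point.

We always have $\rk H_i\leq\rk H_{i-1}+n_{i-1}$ and $\rk H_i\leq\rk H_{i+1}+m_i$. A rank condition which follows from a neighbouring one may be dropped, by merging the indices $i-1$ and $i$. So without changing $Y$ we may, and will, assume that
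\begin{equation}\label{ess}
r_i<r_{i-1}+n_{i-1}\quad\text{and}\quad r_i<r_{i+1}+m_i\qquad(1\leq i\leq\ell).
\end{equation}

\subsection{Schubert varieties}\label{schubert}

Let $E_j\subset k^{m+n}$ be the span of the first $j$ basis vectors. A Schubert variety in the Grassmannian of $n$-planes $E$ is given by conditions $\dim(E\cap E_{\gamma_i})\geq d_i$ for $1\le i\le\ell$, where
$$0=\gamma_0\leq\gamma_1\leq\dots\leq\gamma_\ell\le\gamma_{\ell+1}=m+n.$$
Each of its points is moved by the Borel subgroup to a coordinate subspace $k^I$. The graphs of the linear maps $X:k^I\to k^{I^c}$ form a neighbourhood of $k^I$ in the Grassmannian.

Let $n_i$ and $m_i$ be the numbers of elements of $I$ and $I^c$ in $(\gamma_i,\gamma_{i+1}]$. The intersection of the graph of $X$ with $E_{\gamma_i}$ is isomorphic to $\ker H_i$. Hence this chart of the Schubert variety is the ladder variety with
$$r_i=n_0+\dots+n_{i-1}-d_i .$$
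Conversely, every ladder variety arises in this way. Schubert varieties are globally $F$-regular \cite{LRT}, so $R$ is strongly $F$-regular. This means that for every nonzero $\delta\in R$ there are $e_0\geq1$ and $\psi\in\Hom_R(F^{e_0}_*R,R)$ with $\psi(\delta)=1$.

\subsection{Cogenerated rings}\label{cogen}

The ring cogenerated by the minor $[a_1,\dots,a_r\mid b_1,\dots,b_r]$ is the coordinate ring of the following variety \cite{BV}. It consists of the $m\times n$ matrices of rank at most $r$ in which, for each $i$, the first $a_i-1$ rows have rank less than $i$, and so do the first $b_i-1$ columns. After reversing the order of the rows this is a ladder variety. The submatrices $H_i$ have the sizes
$$m\times(b_1-1),\ \dots,\ m\times(b_r-1),\ \ m\times n,\ \ (a_r-1)\times n,\ \dots,\ (a_1-1)\times n .$$

\subsection{Heights and admissible sequences}

Define the \emph{heights} $h_0,\dots,h_\ell$ by
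\begin{equation}\label{height}
h_0=0,\qquad h_i=h_{i-1}+(m_i+r_{i+1})-(n_{i-1}+r_{i-1}).
\end{equation}
We write $a\prec b$ if $h_a<h_b$, or if $h_a=h_b$ and $a<b$. This is a total order on $\{0,\dots,\ell\}$.

By a \emph{sequence} we mean a tuple of integers $s=(s_0,\dots,s_{\ell+1})$ with $0\leq s_i\leq r_i$. We then put $q_i=r_i-s_i$ and
\begin{equation}\label{cs}
c(s)=\sum_{b<a}m_bn_a+\sum_{i=0}^{\ell}(n_i+s_i)(m_i+q_{i+1})-\sum_{i=1}^{\ell}s_iq_i .
\end{equation}

\begin{defn}\label{adm}
A sequence $s$ is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] $s_{i+1}\leq s_i+n_i$ for $0\leq i\leq\ell$.
\item[(A2)] If $0\leq a<j\leq b\leq\ell+1$, and $a\prec i$ for all $a<i<b$, then
$$r_{a+1}\leq m_{a+1}+\dots+m_{j-1}+q_j+s_b .$$
\item[(A3)] If $0\leq a\leq j\leq b\leq\ell$, and $b\prec i$ for all $a\leq i<b$, then
$$r_b\leq q_a+s_j+n_j+\dots+n_{b-1}.$$
\end{itemize}
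\end{defn}

\section{Frobenius splitting}

\subsection{A local description}

We recall some facts from \cite[Sect.~1.3]{BK}. Let $Z$ be a smooth variety. Maps $\varphi:F^e_*\mathcal O_Z\to\mathcal O_Z$ correspond to sections $[\varphi]$ of $\omega_Z^{1-p^e}$. Suppose that $[\varphi]=u\,(dx_1\wedge\dots\wedge dx_N)^{1-p^e}$ in local coordinates. Then $\varphi(g)=\Tr^e(ug)$, where
$$\Tr\Big(\sum_{0\leq\alpha_i<p}g_\alpha^p\,x^\alpha\Big)=g_{(p-1,\dots,p-1)} .$$
Thus $g[\varphi]$ corresponds to $\varphi(g\,\cdot)$. If $\psi:F^{e_0}_*\mathcal O_Z\to\mathcal O_Z$ is a second map, then
\begin{equation}\label{comp}
[\varphi\circ\psi]=[\varphi]^{p^{e_0}}[\psi].
\end{equation}
We call $\varphi$ a \emph{Frobenius splitting} if $e=1$ and $\varphi(1)=1$.

Let $\Omega$ be a nonzero rational form of top degree. The rational section $\Omega^{1-p}$ corresponds to the map $g\mapsto\mathcal C(g\Omega)/\Omega$ of the function field, where $\mathcal C$ is the Cartier operator. If $\eta$ is a top form of a function field $L$ and $y$ is a new variable, then in $L(y)$ we have
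\begin{equation}\label{cartier}
\mathcal C\Big(\frac{dy}{y}\wedge\eta\Big)=\frac{dy}{y}\wedge\mathcal C(\eta).
\end{equation}

\subsection{Multiplicities}

Let $Z'\subset Z$ be a closed subvariety of codimension $d$. At a general point of $Z'$ choose local coordinates such that $x_1,\dots,x_d$ generate the ideal of $Z'$. The first of the following lemmas goes back to \cite{LMP}.

\begin{lem}\label{upper}
Let $\varphi:F^e_*\mathcal O_Z\to\mathcal O_Z$ be a map such that $\varphi(1)$ does not vanish identically on $Z'$. Then $[\varphi]$ vanishes with multiplicity at most $d(p^e-1)$ along $Z'$.
\end{lem}
\begin{proof}
The function $\varphi(1)$ is nonzero at the chosen point. So the monomial $(x_1\cdots x_N)^{p^e-1}$ occurs in the power series of $[\varphi]$ at that point.
\end{proof}

\begin{lem}\label{lower}
Let $\sigma$ be a Frobenius splitting of $Z$, and let $v$ be a $\mathbb Z$-valued valuation of $k(Z)$ with centre $Z'$. Assume that $p\,v(\sigma(g))\geq v(g)$ for all $g\in k(Z)$. Then $v([\sigma])\geq(p-1)d$.
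\end{lem}
\begin{proof}
Write the local coefficient of $[\sigma]$ as $\sum_\alpha u_\alpha^px^\alpha$ with $0\leq\alpha_i<p$. Let $x^\beta$ be the monomial with $x^\alpha x^\beta=(x_1\cdots x_N)^{p-1}$. Then $u_\alpha=\sigma(x^\beta)$, and therefore
$$v(u_\alpha^px^\alpha)\geq v(x^\beta x^\alpha)=(p-1)\sum_iv(x_i)\geq(p-1)d .\qedhere$$
\end{proof}

\section{A resolution of the ladder variety}

\subsection{The ladder variety as a quotient}

Let $V$ be the vector space whose points $W$ consist of blocks $X_{ba}$ for $b<a$, together with linear maps
$$W_i=\begin{pmatrix}B_i&A_i\\ D_i&C_i\end{pmatrix}:\ k^{n_i}\oplus k^{r_i}\longrightarrow k^{r_{i+1}}\oplus k^{m_i}\qquad(0\leq i\leq\ell).$$
The group $G=\prod_{i=1}^\ell{\rm GL}_{r_i}$ acts on $V$ by change of basis. Define a $G$-invariant map $\mu:W\mapsto X$ by keeping the blocks with $b<a$ and setting
$$X_{aa}=D_a,\qquad X_{ba}=C_bA_{b-1}\cdots A_{a+1}B_a\quad(b>a).$$
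Then $H_i=O_iP_i$, where
$$P_i:k^{n_0+\dots+n_{i-1}}\to k^{r_i},\qquad O_i:k^{r_i}\to k^{m_i+\dots+m_\ell}$$
are defined recursively by
$$P_{i+1}=\begin{pmatrix}A_iP_i&B_i\end{pmatrix},\qquad O_i=\begin{pmatrix}C_i\\ O_{i+1}A_i\end{pmatrix}.$$
So $\mu$ maps $V$ to $Y$. Let $Y^\circ\subset Y$ be the open set where $\rk H_i=r_i$ for all $i$, and put $V^\circ=\mu^{-1}(Y^\circ)$.

We regard $V$ as the space of representations of a quiver with vertices $1,\dots,\ell$ of dimensions $r_1,\dots,r_\ell$, and one more vertex $\infty$ of dimension $1$. The $A_i$ are arrows $i\to i+1$. The columns of the $B_i$ are arrows out of $\infty$, and the rows of the $C_i$ are arrows into $\infty$. The remaining coordinates are loops at $\infty$.

\begin{lem}\label{quot}
The complement of $V^\circ$ in $V$ has codimension at least $2$, and $V^\circ\to Y^\circ$ is a principal $G$-bundle. Moreover $k[V]^G=R$.
\end{lem}
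\begin{proof}
A point lies in $V^\circ$ exactly when all $P_i$ are surjective and all $O_i$ are injective. By the recursions, this means that for $1\leq i\leq \ell$ both matrices
$$\begin{pmatrix}B_{i-1}&A_{i-1}\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}A_i\\ C_i\end{pmatrix}$$
have rank $r_i$. By (\ref{ess}) each of these conditions fails only in codimension at least $2$.

Over $Y^\circ$ the images of the $H_i$ are vector bundles, and the columns of $O_i$ form a frame of the image of $H_i$. Conversely, let $X\in Y^\circ$ and such frames be given. Deleting the first $m_i$ coordinates maps the image of $H_i$ into that of $H_{i+1}$, and the columns of $(X_{bi})_{b>i}$ lie in the latter image. So the recursion for $O_i$ and the equations $O_{i+1}B_i=(X_{bi})_{b>i}$ and $D_i=X_{ii}$ have a unique solution $W_i$, which depends regularly on the data. Hence $V^\circ$ is the product of the frame bundles.

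The invariants of a quiver are generated by the coefficients of the characteristic polynomials of its oriented cycles \cite{Donkin}. Here every cycle passes through the one-dimensional vertex $\infty$, so $k[V]^G$ is generated by the entries of $\mu$. Since $\mu(V)$ contains the dense set $Y^\circ$, we get $k[V]^G=R$.
\end{proof}

\subsection{Stable points}

To $\theta\in\mathbb Z^\ell$ we attach the character $\chi_\theta=\prod\det(g_i)^{\theta_i}$ of $G$. A point $W$ is $\theta$-semistable if some semi-invariant polynomial of weight $\chi_\theta^j$, with $j>0$, is nonzero at $W$.

For a representation $M$ which is zero at $\infty$, put $\theta(M)=\sum\theta_i\dim M_i$. By King \cite{King}, $W$ is $\theta$-semistable if and only if $\theta(M)\geq0$ for all such subrepresentations of $W$, and $\theta(M)\leq0$ for all such quotients. It is stable if these inequalities are strict for $M\neq0$. If all semistable points are stable, they form a principal $G$-bundle over a smooth variety which is projective over $\operatorname{Spec}k[V]^G$.

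A representation which is zero at $\infty$ is a direct sum of interval representations $M(a,b)$, with $0\leq a<b\leq\ell$. Here $M(a,b)$ is one-dimensional at the vertices $a+1,\dots,b$, with identity maps between them, and zero elsewhere. Let $\Vst\subset V$ be the set of points with
\begin{itemize}
\item no subrepresentation $M(a,b)$ with $a\prec b$, and
\item no quotient $M(a,b)$ with $b\prec a$.
\end{itemize}

\begin{prop}\label{res}
The set $\Vst$ is open, and there is a principal $G$-bundle $\rho:\Vst\to\Yt$ over a smooth variety. The map $\mu$ induces a projective morphism $\pi:\Yt\to Y$ with the following properties.
\begin{enumerate}
\item It is an isomorphism over $Y^\circ$, and $\Yt\setminus\pi^{-1}(Y^\circ)$ has codimension at least $2$.
\item Some positive power of $\omega_{\Yt}^{-1}$ is globally generated.
\end{enumerate}
\end{prop}
\begin{proof}
Choose distinct integers $h'_0,\dots,h'_\ell$ which are ordered according to $\prec$. Put $\theta'_i=h'_{i-1}-h'_i$ and $\theta_i=h_{i-1}-h_i$. Then $\theta'(M(a,b))=h'_a-h'_b\neq0$. So $\Vst$ is both the $\theta'$-semistable and the $\theta'$-stable locus, which gives $\rho$ and $\pi$.

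A point of $V^\circ$ has no subrepresentation or quotient of the form $M(a,b)$ at all. Thus $V^\circ\subset\Vst$, and (1) follows from Lemma \ref{quot}.

By (\ref{height}), the determinant of the action of $G$ on $V$ is $\chi_\theta$. The adjoint action has trivial determinant. Hence sections of $\omega_{\Yt}^{-j}$ are the same as semi-invariant functions of weight $\chi_\theta^j$ on $\Vst$. Since $a\prec b$ implies $h_a\leq h_b$, every point of $\Vst$ is $\theta$-semistable. This proves (2).
\end{proof}

By (1) and Lemma \ref{quot} we have ${\rm H}^0(\Yt,\mathcal O_{\Yt})=R$ and
\begin{equation}\label{hom}
\Hom_R(F^e_*R,R)={\rm H}^0\big(\Yt,\omega_{\Yt}^{1-p^e}\big).
\end{equation}
We let $c$ denote the codimension of $\pi^{-1}(0)$ in $\Yt$. It is also the codimension of $\mu^{-1}(0)\cap\Vst$ in $V$.

\section{A concrete Frobenius splitting}

\subsection{Products of minors}

Each diagonal of a rectangular matrix, running from upper left to lower right, is the main diagonal of a square submatrix with consecutive rows and columns. We call the determinants of these submatrices the \emph{diagonal minors}.

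Let $f\in k[V]$ be the product of the diagonal minors of $W_0,\dots,W_\ell$ and of the entries of the blocks $X_{ba}$ with $b<a$. It is homogeneous. For a diagonal term order its leading monomial is the product of all coordinates of $V$. Hence $\Tr(f^{p-1})=1$, and
$$\sigma(g)=\Tr(f^{p-1}g)$$
is a Frobenius splitting of $V$. If $dW$ is the standard volume form and $\Omega=dW/f$, then $\sigma(g)=\mathcal C(g\Omega)/\Omega$.

\subsection{Maximal multiplicity}

Let $s$ be a sequence. The \emph{corner coordinates} of $s$ are
\begin{itemize}
\item the entries of $W_i$ in the last $q_{i+1}+m_i$ rows and the first $n_i+s_i$ columns, for $0\le i\le\ell$, and
\item all entries of the blocks $X_{ba}$ with $b<a$.
\end{itemize}
Let $L_s\subset V$ be the subspace where they vanish, and let $w_s$ be the order of vanishing along $L_s$. On $L_s$ the image of $P_i$ lies in the span of the first $s_i$ basis vectors, which is killed by $C_i$. Therefore $\mu(L_s)=0$.

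\begin{lem}\label{maxmult}
We have $p\,w_s(\sigma(g))\geq w_s(g)$ for all $g\in k(V)$.
\end{lem}
\begin{proof}
Consider a diagonal minor of size $d$. Its corner coordinates fill the intersection of its last $\alpha$ rows and its first $\beta$ columns, for some $\alpha$ and $\beta$. Each term of the minor contains at least $\max(0,\alpha+\beta-d)$ of them, and the diagonal term contains exactly this number. So $w_s(f)$ equals the number $\kappa$ of all corner coordinates.

The map $\Tr$ sends a monomial of order $w$ either to zero or to a monomial of order $(w-(p-1)\kappa)/p$. This proves the claim when $g$ is a polynomial. The general case follows from $\sigma(g/g_1^p)=\sigma(g)/g_1$.
\end{proof}

\subsection{Descent}

The splitting $\sigma$ need not commute with $G$. Nevertheless we have

\begin{prop}\label{descent}
The splitting $\sigma$ maps the field $k(V)^G$ into itself. Consequently it induces a Frobenius splitting of $\Yt$.
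\end{prop}
\begin{proof}
The diagonal torus of $G$ preserves $\Omega$, so it commutes with $\sigma$. The group $G$ is generated by this torus and the subgroups
$$U=\{1+zE_{ab}:z\in k\}\subset{\rm GL}_{r_i},\qquad|a-b|=1 .$$
It is therefore enough to show that $\sigma$ preserves $k(V)^U$.

The element $1+zE_{ab}$ adds $z$ times one row of $W_{i-1}$ to an adjacent row. Exactly one diagonal minor of $W_{i-1}$ contains the modified row but not the other one. Indeed, each row other than the first is the starting row of exactly one diagonal, and each row other than the last is the final row of exactly one diagonal. This minor $\Delta$ is changed into $\Delta+z\Delta'$, where $\Delta'$ is a nonzero minor not involving the modified row. The other diagonal minors are unchanged. Put $t=\Delta/\Delta'$, so that $t\mapsto t+z$.

On $W_i$ the same element subtracts $z$ times one column from an adjacent column. In the same way we obtain a ratio $t'$ of minors of $W_i$ with $t'\mapsto t'-z$.

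Now let the row operation and the column operation act independently, and let $K$ be the field of invariants of this action of $\mathbb G_a^2$. The action translates $(t,t')$, so $k(V)=K(t,t')$. The function $f/tt'$ and the form $dW$ are invariant. Hence
$$\Omega=\frac{dt}{t}\wedge\frac{dt'}{t'}\wedge\eta$$
for a top form $\eta$ of $K$.

Put $x=t+t'$ and $y=t/t'$. Then $L=K(x)$ is the field $k(V)^U$, and $k(V)=L(y)$. Moreover
$$\Omega=\frac{dy}{y}\wedge\eta',\qquad\text{where}\quad\eta'=\frac{dx}{x}\wedge\eta$$
is a top form of $L$. For $g\in L$, formula (\ref{cartier}) gives $\sigma(g)=\mathcal C(g\eta')/\eta'\in L$. This proves the first assertion.

The regular functions on an open subset of $\Yt$ are the invariant regular functions on its preimage in $\Vst$. So the second assertion follows.
\end{proof}

We denote the induced splitting of $\Yt$ by $\tilde\sigma$.

\section{Vanishing along the central fibre}

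The section $[\tilde\sigma]$ of $\omega_{\Yt}^{1-p}$ is given by a semi-invariant function $\Phi$ on $\Vst$. Since $\Vst$ contains $V^\circ$, this function is a polynomial on $V$.

\begin{lem}\label{order}
If $L_s$ meets $\Vst$, then $w_s(\Phi)\geq(p-1)c$.
\end{lem}
\begin{proof}
Let $v$ be the restriction of $w_s$ to $k(\Yt)$. Its centre is the closure of $\rho(L_s\cap\Vst)$. This lies in $\pi^{-1}(0)$, so it has codimension at least $c$. Locally on $\Vst$ the function $\Phi$ is a unit times the pull-back of a local coefficient of $[\tilde\sigma]$. Hence $w_s(\Phi)=v([\tilde\sigma])$. Now apply Lemmas \ref{maxmult} and \ref{lower}.
\end{proof}

\subsection{Integral dependence}

The finitely many valuations $w_s$ are enough to control $\Phi$ along every arc.

\begin{prop}\label{integral}
The local coefficients of $[\tilde\sigma]$ are integral over the ideal $\m^{(p-1)c}\mathcal O_{\Yt}$.
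\end{prop}
\begin{proof}
Put $\mathcal O=k[[\tau]]$. Integral dependence on an ideal may be tested on $\mathcal O$-valued points; it suffices to use general arcs transversal to the exceptional divisors of the normalized blow-up. Such points lift along the smooth map $\rho$. So let $W\in V(\mathcal O)$ with $W(0)\in\Vst$, and assume that all entries of $\mu(W)$ are divisible by $\tau^j$. We must show that $\Phi(W)$ is divisible by $\tau^{(p-1)cj}$.

Let $S_i\subset\mathcal O^{r_i}$ be the sum of $\tau^j\mathcal O^{r_i}$ and the image of $P_i$. The entries of $D_i$ and $C_iP_i$ are entries of $\mu(W)$. Hence
$$W_i\big(\mathcal O^{n_i}\oplus S_i\big)\subset S_{i+1}\oplus\tau^j\mathcal O^{m_i}.$$
Acting by $G(\mathcal O)$ only multiplies $\Phi(W)$ by a unit. By the theory of elementary divisors we may therefore assume that
$$S_i=\bigoplus_a\tau^{u_{i,a}}\mathcal O\,e_a,\qquad0\leq u_{i,1}\leq\dots\leq u_{i,r_i}\leq j .$$
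Label the basis vector $e_a$ of $k^{r_i}$ by $u_{i,a}$. Label the basis vectors of $k^{n_i}$ by $0$ and those of $k^{m_i}$ by $j$. An entry of $W_i$ with column label $u$ and row label $u'$ then has order at least $\max(0,u'-u)$.

For $0\leq\lambda<j$ define a sequence $s^\lambda$ by
$$s^\lambda_i=\#\{a:u_{i,a}\leq\lambda\}.$$
The entry just considered is a corner coordinate of $s^\lambda$ exactly when $u\leq\lambda<u'$. The entries of the blocks $X_{ba}$ with $b<a$ have order at least $j$. So the order of each coordinate of $W$ is at least the number of $\lambda$ for which it is a corner coordinate of $s^\lambda$.

In particular the stable point $W(0)$ lies in every $L_{s^\lambda}$. We apply the estimate to each monomial of $\Phi$ and then use Lemma \ref{order}. This gives
$$\operatorname{ord}_\tau\Phi(W)\ \geq\ \sum_{\lambda=0}^{j-1}w_{s^\lambda}(\Phi)\ \geq\ (p-1)cj .\qedhere$$
\end{proof}

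\subsection{Passing to ordinary powers}

The choice of the order $\prec$ enters in the next result, through Proposition \ref{res}(2).

\begin{lem}\label{conductor}
There is a nonzero $\delta\in R$ such that, for all $j\geq0$,
$$\delta\,[\tilde\sigma]^j\ \in\ \m^{(p-1)cj}\,{\rm H}^0\big(\Yt,\omega_{\Yt}^{(1-p)j}\big).$$
\end{lem}
\begin{proof}
Choose $N\geq1$ such that $\mathcal L=\omega_{\Yt}^{(1-p)N}$ is globally generated. Put
$$M=\m^{(p-1)cN}\,{\rm H}^0(\Yt,\mathcal L),\qquad J=M/[\tilde\sigma]^N\subset k(Y).$$
Then $J$ is a nonzero fractional ideal of $R$. Choose a nonzero $b\in R$ with $bJ\subset R$.

Let $\mathcal V$ be a valuation ring of $k(Y)$ containing $R$. As $\pi$ is proper, $\mathcal V$ dominates a local ring of $\Yt$. The module $M$ generates the sheaf $\m^{(p-1)cN}\mathcal L$, so Proposition \ref{integral} gives $1\in J\mathcal V$. Thus $b\in bJ\mathcal V$ for every $\mathcal V$, which means that $b$ is integral over the ideal $bJ$ \cite[Ch.~6]{HS}.

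An equation of integral dependence yields an integer $j_0$ with $b^{i+j_0}\in(bJ)^i$ for all $i\geq0$. Equivalently,
$$b^{j_0}[\tilde\sigma]^{Ni}\in M^i\subset\m^{(p-1)cNi}\,{\rm H}^0(\Yt,\mathcal L^i).$$
This settles the exponents $j$ divisible by $N$. To cover all $j$, let $\delta$ be the product of $b^{j_0}$ and a nonzero element of $\m^{(p-1)cN}$.
\end{proof}

\section{The $F$-pure threshold}

\subsection{The threshold as a codimension}

\begin{thm}\label{thm1}
There is an integer $e_0$ such that the numbers (\ref{nu}) satisfy
$$c\,(p^e-p^{e_0})\ \leq\ \nu_e\ \leq\ c\,(p^e-1)$$
for all $e>e_0$. In particular,
$$\fpt(\m)=c=\dim Y-\dim\pi^{-1}(0).$$
\end{thm}
\begin{proof}
Suppose that $\varphi(g)\notin\m$, where $g\in\m^j$ and $\varphi\in\Hom_R(F^e_*R,R)$. By (\ref{hom}) the map $\varphi(g\,\cdot)$ extends to $\Yt$. Its value at $1$ vanishes nowhere on $\pi^{-1}(0)$. Its section $g[\varphi]$ vanishes with multiplicity at least $j$ along every component of $\pi^{-1}(0)$. Lemma \ref{upper}, applied to a component of codimension $c$, gives $j\leq c(p^e-1)$.

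For the other inequality take $\delta$ as in Lemma \ref{conductor}. By strong $F$-regularity there are $e_0$ and $\psi\in\Hom_R(F_*^{e_0}R,R)$ with $\psi(\delta)=1$. For $e>e_0$ consider the composite
$$\varphi=\tilde\sigma^{\,e-e_0}\circ\psi(\delta\,\cdot)\ \in\ \Hom_R(F^e_*R,R).$$
It satisfies $\varphi(1)=1$. By (\ref{comp}) and Lemma \ref{conductor},
$$[\varphi]=[\psi]\cdot\delta\,[\tilde\sigma]^{(p^e-p^{e_0})/(p-1)}\ \in\ \m^{c(p^e-p^{e_0})}\,{\rm H}^0\big(\Yt,\omega_{\Yt}^{1-p^e}\big).$$
By (\ref{hom}) we may therefore write $1=\sum_i\varphi_i(g_i)$, with $g_i\in\m^{c(p^e-p^{e_0})}$ and $\varphi_i\in\Hom_R(F^e_*R,R)$. At least one summand lies outside $\m$.
\end{proof}

\subsection{The dimension of the fibre}

It remains to compute $c$. We first express stability by rank conditions. For $0\leq a<b\leq\ell+1$ let
$$O_{a,b}:\ k^{r_{a+1}}\longrightarrow k^{m_{a+1}}\oplus\dots\oplus k^{m_{b-1}}\oplus k^{r_b}$$
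be the map with components $C_iA_{i-1}\cdots A_{a+1}$, for $a<i<b$, and $A_{b-1}\cdots A_{a+1}$. For $0\leq a\leq b\leq\ell$ let
$$P_{a,b}:\ k^{r_a}\oplus k^{n_a}\oplus\dots\oplus k^{n_{b-1}}\longrightarrow k^{r_b}$$
be the map with components $A_{b-1}\cdots A_a$ and $A_{b-1}\cdots A_{i+1}B_i$, for $a\leq i<b$.

\begin{lem}\label{ranks}
A point $W$ lies in $\Vst$ if and only if
\begin{enumerate}
\item $O_{a,b}$ is injective whenever $a\prec i$ for all $a<i<b$, and
\item $P_{a,b}$ is surjective whenever $b\prec i$ for all $a\leq i<b$.
\end{enumerate}
\end{lem}
\begin{proof}
A nonzero vector in $\ker O_{a,b}$ generates a subrepresentation $M(a,i)$ with $a<i<b$. So stable points satisfy (1).

Conversely, suppose that $W$ contains $M(a,b)$ with $a\prec b$. Let $a'$ be the $\prec$-smallest element of $\{a,\dots,b\}$. Then $a'<b$, and the line of $M(a,b)$ at the vertex $a'+1$ lies in $\ker O_{a',b+1}$. So (1) fails.

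The same argument for the dual representation matches (2) with the condition on quotients.
\end{proof}

\begin{lem}\label{menger}
The subspace $L_s$ meets $\Vst$ if and only if $s$ satisfies {\rm(A2)} and {\rm(A3)}.
\end{lem}
\begin{proof}
The conditions of Lemma \ref{ranks} are open, so we may test them one at a time at a general point of $L_s$.

Form a directed graph whose vertices are the basis vectors of all the spaces involved. Its edges are the entries of the $W_i$ which are not corner coordinates. The vertices fall into classes: the first $s_i$ basis vectors of $k^{r_i}$ form $\mathsf S_i$, the last $q_i$ form $\mathsf Q_i$, and the bases of $k^{n_i}$ and $k^{m_i}$ form $\mathsf N_i$ and $\mathsf M_i$. The edges are all possible edges
$$\mathsf N_i\cup\mathsf S_i\longrightarrow\mathsf S_{i+1},\qquad\mathsf Q_i\longrightarrow\mathsf S_{i+1}\cup\mathsf Q_{i+1}\cup\mathsf M_i .$$

By Lindstr\"om's lemma \cite{Lind}, a minor of $O_{a,b}$ or $P_{a,b}$ is a signed sum over families of vertex-disjoint paths. Different families give different monomials. So by Menger's theorem the general rank is the least size of a set of vertices which meets all paths from the sources to the targets. Vertices in one class have the same neighbours, so a minimal such set $\Sigma$ is a union of classes. Empty classes are regarded as contained in $\Sigma$.

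Consider $O_{a,b}$. The chain $\mathsf Q_{a+1},\dots,\mathsf Q_b$ must be cut, and we let $j$ be the first index with $\mathsf Q_j\subset\Sigma$. Then $\Sigma$ contains $\mathsf M_{a+1},\dots,\mathsf M_{j-1}$, and also a class $\mathsf S_{j'}$ with $j\leq j'\leq b$. Conversely, these classes together meet every path. So $O_{a,b}$ is generically injective if and only if
$$r_{a+1}\leq m_{a+1}+\dots+m_{j-1}+q_j+s_{j'}\qquad(a<j\leq j'\leq b).$$
The hypothesis on $(a,b)$ in Lemma \ref{ranks}(1) is inherited by $(a,j')$. Hence these inequalities, taken together, are (A2).

For $P_{a,b}$, let $j$ be the last index in $[a,b]$ with $\mathsf S_j\subset\Sigma$. Then $\Sigma$ contains $\mathsf N_j,\dots,\mathsf N_{b-1}$, and also a class $\mathsf Q_{j'}$ with $a\leq j'\leq j$. Again these classes together meet every path. This gives (A3) in the same way.
\end{proof}

\subsection{The formula}

\begin{thm}\label{thm2}
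Let $Y$ be a ladder variety whose data satisfy (\ref{ess}). In every characteristic $p>0$, the $F$-pure threshold at the origin is
$$\fpt(\m)=\min\{\,c(s):\ s\text{ admissible}\,\},$$
with $c(s)$ as in (\ref{cs}) and admissibility as in Definition \ref{adm}. By Sections \ref{schubert} and \ref{cogen} this gives the threshold at every point of every Schubert variety in a Grassmannian, and for every ring cogenerated by a minor of a generic matrix.
\end{thm}
\begin{proof}
The fibre $\mu^{-1}(0)$ is the disjoint union of the sets
$$Z_s=\{W:\ \mu(W)=0,\ \rk P_i=s_i\text{ for all }i\}.$$
Sending $W$ to the images of the $P_i$ maps $Z_s$ equivariantly to a product of Grassmannians. This product is a homogeneous space for $G$ of dimension $\sum s_iq_i$.

The fibre over the standard coordinate subspaces is the open subset of $L_s$ where all the induced maps $k^{n_i}\oplus k^{s_i}\to k^{s_{i+1}}$ are surjective. It is nonempty exactly when (A1) holds. In that case $Z_s$ is irreducible of codimension
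$$\operatorname{codim}L_s-\sum s_iq_i=c(s),$$
and it meets $\Vst$ exactly when $L_s$ does. By Lemma \ref{menger}, $c$ is therefore the minimum of $c(s)$ over the admissible sequences. Now apply Theorem \ref{thm1}.
\end{proof}

\begin{example}
The $m\times n$ matrices of rank at most $r<\min(m,n)$ correspond to $\ell=1$, $n_0=n$, $m_1=m$ and $m_0=n_1=0$. Here $h_1=m-n$. If $m\geq n$ then (A2) forces $s_1=0$, and if $m<n$ then (A3) forces $s_1=r$. We recover the value $r\min(m,n)$ of \cite{STV}.
\end{example}

\begin{example}
Let $r<n$, and consider the ring cogenerated by the minor
$$[1,\dots,r,n+1,\dots,2n\mid1,\dots,r,n+1,\dots,2n]$$
of a generic $2n\times2n$ matrix. After reversing the rows, this is the example from the introduction. Its data are $\ell=2$, $r_1=r_2=r$, $n_0=n_1=m_1=m_2=n$ and $m_0=n_2=0$.

The heights are $(0,r,0)$, so $0\prec2\prec1$. Condition (A2) with $(a,j,b)=(0,1,3)$ forces $s_1=0$. All other conditions then hold for every $0\leq s_2\leq r$. Since $c(s)=n^2+2nr-s_2(r-s_2)$, we obtain
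$$\fpt(\m)=n^2+2nr-\Big\lfloor\frac{r^2}{4}\Big\rfloor .$$
\end{example}

\begin{thebibliography}{LMP}

\bibitem[Bd]{Bounds}
\emph{Bounds for the $F$-pure threshold of cogenerated determinantal rings}, preprint (2026), arXiv:2612.12059.

\bibitem[BK]{BK}
M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[BV]{BV}
W. Bruns and U. Vetter, \emph{Determinantal rings}, Lecture Notes in Math. 1327, Springer, 1988.

\bibitem[CM]{CM}
T. Chiba and K. Matsuda, \emph{Diagonal $F$-thresholds and $F$-pure thresholds of Hibi rings}, Comm. Algebra \textbf{43} (2015).

\bibitem[DN]{DN}
A. De Stefani and L. N\'u\~nez-Betancourt, \emph{$F$-thresholds of graded rings}, Nagoya Math. J. \textbf{229} (2018).

\bibitem[Do]{Donkin}
S. Donkin, \emph{Polynomial invariants of representations of quivers}, Comment. Math. Helv. \textbf{69} (1994).

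\bibitem[Fo]{Fong}
J. Fong, \emph{The $F$-pure threshold of a Schubert cycle}, preprint (2025).

\bibitem[HS]{HS}
C. Huneke and I. Swanson, \emph{Integral closure of ideals, rings, and modules}, Cambridge Univ. Press, 2006.

\bibitem[Ki]{King}
A. D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford \textbf{45} (1994).

\bibitem[Kn]{Knutson}
A. Knutson, \emph{Frobenius splitting, point-counting, and degeneration}, preprint (2009), arXiv:0911.4941.

\bibitem[LMP]{LMP}
V. Lakshmibai, V. B. Mehta and A. J. Parameswaran, \emph{Frobenius splittings and blow-ups}, J. Algebra \textbf{208} (1998).

\bibitem[LRT]{LRT}
N. Lauritzen, U. Raben-Pedersen and J. F. Thomsen, \emph{Global $F$-regularity of Schubert varieties with applications to $\mathcal D$-modules}, J. Amer. Math. Soc. \textbf{19} (2006).

\bibitem[LT]{LT}
N. Lauritzen and J. F. Thomsen, \emph{Maximal compatible splitting and diagonals of Kempf varieties}, Ann. Inst. Fourier \textbf{61} (2011).

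\bibitem[LR]{LR}
S. Pepin Lehalleur and R. Rim\'anyi, \emph{Geometry of fibers of the multiplication map of deep linear neural networks}, preprint (2024).

\bibitem[Li]{Lind}
B. Lindstr\"om, \emph{On the vector representations of induced matroids}, Bull. London Math. Soc. \textbf{5} (1973).

\bibitem[Lu]{Lusztig}
G. Lusztig, \emph{Total positivity in reductive groups}, in Lie theory and geometry, Progr. Math. 123, Birkh\"auser, 1994.

\bibitem[Pe]{Perrin}
N. Perrin, \emph{Small resolutions of minuscule Schubert varieties}, Compos. Math. \textbf{143} (2007).

\bibitem[STV]{STV}
A. K. Singh, S. Takagi and M. Varbaro, \emph{A Gorenstein criterion for strongly $F$-regular and log terminal singularities}, Int. Math. Res. Not. (2017).

\bibitem[TW]{TW}
S. Takagi and K.-i. Watanabe, \emph{On $F$-pure thresholds}, J. Algebra \textbf{282} (2004).

\bibitem[Th]{Thomsen}
J. F. Thomsen, \emph{A proof of Wahl's conjecture in the symplectic case}, arXiv preprint (2010).

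\bibitem[Ze]{Zel}
A. V. Zelevinsky, \emph{Small resolutions of singularities of Schubert varieties}, Funct. Anal. Appl. \textbf{17} (1983).

\end{thebibliography}

\end{document}
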